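\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{On permutations in primitive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(n)$ be the chance that a random element of $S_n$ lies in a primitive
group other than $A_n$ or $S_n$. We prove that $P(n)=O(1/n)$, as conjectured by
Diaconis, Fulman and Guralnick. More precisely, an explicit formula for $P(n)$
is given, with a best possible error term $O(n^{-2}\log^2 n)$. The upper limit
of $nP(n)$ is $13/4$ if there are infinitely many Mersenne primes and $5/2$
otherwise. We also determine the maximal order of $P(n)$ to within a power of
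$\log n$ without the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A classical theorem of Jordan says that a primitive subgroup of $S_n$ which
contains a cycle of prime length $p\le n-3$ must contain $A_n$. In fact almost
every permutation has this effect. Let $P(n)$ be the proportion of $w\in S_n$
lying in some primitive subgroup which does not contain $A_n$. Bovey \cite{Bo}
showed that $P(n)\le n^{-1/2+o(1)}$; see also \L uczak and Pyber \cite{LP}.
Diaconis, Fulman and Guralnick \cite[Theorem 7.6]{DFG} lowered the exponent to
$-2/3$ and conjectured that
\begin{equation}\label{conj}
P(n)=O(1/n).
\end{equation}
The best earlier bound known to us is $P(n)\le n^{-1+o(1)}$, due to Eberhard,
Ford and Koukoulopoulos \cite[Theorem 1.3]{EFK}. The last two results use the
classification of finite simple groups.

Here we prove (\ref{conj}) and find the constant. Call $n$ {\it projective} if
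$n=(q^d-1)/(q-1)$ with $q$ a prime power and $d\ge2$. Primes count as prime
powers. Let $c(n)$ be the sum of those of the following terms which apply:
\[
\begin{array}{cl}
1 & \text{if $n$ is prime or projective,}\\
1 & \text{if $n$ is a prime power or $n-1$ is prime,}\\
1/2 & \text{if $n-1$ is a prime power,}\\
1/p & \text{if $n=p^d$ with $p$ prime and $d\ge 2$,}\\
1/4 & \text{if $n$ is a power of $2$.}
\end{array}
\]

\begin{theorem}\label{main}
As $n$ tends to infinity,
\[
P(n)=\frac{c(n)}{n}+O\left(\frac{\log n}{n^{3/2}}\right).
\]
Here $c(n)=13/4$ if $n-1$ is a Mersenne prime. For all other $n>9$ one has
$c(n)\le 5/2$, with equality when $n-1$ is prime. In particular {\rm
(\ref{conj})} holds, and $\limsup nP(n)$ is $13/4$ or $5/2$ according as there
are infinitely or finitely many Mersenne primes.
\end{theorem}

This comes from a more exact formula. For a permutation, or its cycle type,
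let $z(\cdot)$ be the order of its centralizer in the symmetric group. Thus a
random permutation has type $\lambda$ with probability $1/z(\lambda)$. For
large $n$, let $\Lambda_n$ be the union of the following lists of partitions of
$n$.

\begin{description}
\item[A] If $n=p^d$ with $p$ prime: $(n-1,1)$; $(n)$ when $d=1$; $(n-p,p)$ when
$d\ge2$; $(n-p,p-1,1)$ when $d=2$; and $(n-4,4)$ when $p=2$.
\item[B] For each expression $n=(q^d-1)/(q-1)$ as above: $(n)$; $(n-1,1)$ when
$d=2$ and $q$ is prime; and
\begin{equation}\label{triple}
\left(\frac{(q^j-1)(q^{d-j}-1)}{q-1},\ \frac{q^{d-j}-1}{q-1},\
\frac{q^j-1}{q-1}\right)
\end{equation}
for $1\le j\le d/2$ with $\gcd(j,d)=1$.
\item[C] If $n=m^2$: $(m(m-a),ma)$ for $1\le a<m/2$ with $\gcd(a,m)=1$.
\end{description}

\begin{theorem}\label{exact}
As $n$ tends to infinity,
\[
P(n)=\sum_{\lambda\in\Lambda_n}\frac1{z(\lambda)}
+O\left(\frac{\log^2 n}{n^2}\right).
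\]
The error has exactly this order when $n$ is the square of a prime.
\end{theorem}

Both theorems depend on the classification. A separate, elementary argument
loses only logarithms.

\begin{theorem}\label{elem}
The bound $P(n)=O(n^{-1}\log^{10}n)$ holds independently of the classification
of finite simple groups.
\end{theorem}

The earlier proofs rest on the fact that a nontrivial element of a primitive
group usually moves many points. This alone cannot give (\ref{conj}). Indeed if
$k$ is a proper divisor of $n$, every nontrivial power of a permutation of type
$(n-k,k)$ moves at least $n/2$ points. These types have total probability of
order $n^{-1}\sum_{k\mid n}1/k$, and the sum is unbounded. We sort permutations
by their order instead.

Section \ref{gmps} states the one consequence of the classification that is
needed. Section \ref{negl} shows that three kinds of permutations are too rare
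to matter. Sections \ref{product}, \ref{affine} and \ref{proj} treat the groups
which remain, and Section \ref{prim} deduces Theorems \ref{main} and
\ref{exact}. Theorem \ref{elem} is proved in Section \ref{free}. Section
\ref{related} gives applications and discusses related work.

Throughout, $n$ is sufficiently large and implied constants are absolute. We
write $X\gg Y$ for $Y=O(X)$. The number of cycles of $w$, including fixed
points, is $\ell(w)$. The {\it weight} of a set of cycle types is the sum of
$1/z(\lambda)$ over the set.

\section{A Theorem of Guest-Morris-Praeger-Spiga}\label{gmps}

We use \cite[Theorem 1.3]{GMPS1} in the following form.

\begin{theorem}[\cite{GMPS1}]\label{big}
Let $G$ be a primitive group of sufficiently large degree $n$, not containing
$A_n$, with an element of order at least $n/4$. Then, up to conjugacy in $S_n$,
the group $G$ is contained in one of
\begin{enumerate}
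\item $S_m$ acting on $k$-sets, with $2\le k\le m/2$ and $n=\binom mk$;
\item $S_m\wr S_t$ in product action, with $m,t\ge2$ and $n=m^t$;
\item $AGL_d(p)$, with $p$ prime and $n=p^d$;
\item $P\Gamma L_d(q)$ acting on projective points, with $n=(q^d-1)/(q-1)$.
\end{enumerate}
\end{theorem}

{\it Remark.} The statement in \cite{GMPS1} is in terms of the socle of $G$.
Apart from finitely many groups, the socle is elementary abelian, or $A_m^t$
acting on $t$-tuples of $k$-sets, or $PSL_d(q)^t$ acting on $t$-tuples of
points or of hyperplanes. Taking normalizers in $S_n$ gives the list above. All
the cases with $t\ge2$ fall under (2), and the actions on points and on
hyperplanes are permutation isomorphic.

\section{Negligible permutations}\label{negl}

If $w\in S_N$ has $f$ fixed points, then $z(w)\ge\max(f,N-f)\ge N/2$. Hence if
$X_1,\ldots,X_k$ are disjoint nonempty $w$-invariant sets,
\begin{equation}\label{pieces}
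z(w)\ \ge\ \prod_i z(w|X_i)\ \ge\ 2^{-k}\prod_i|X_i|.
\end{equation}
If $u$ permutes $X$ and $v$ permutes $Y$, write $u\times v$ for the induced
permutation of $X\times Y$. An $a$-cycle of $u$ and a $b$-cycle of $v$ give
$\gcd(a,b)$ cycles of length $\lcm(a,b)$.

\begin{lemma}\label{cent}
$z(u\times v)\ge z(u)^{\ell(v)}z(v)^{\ell(u)}$.
\end{lemma}

\begin{proof}
For each cycle $D$ of $v$ choose $g_D$ commuting with $u$, and send $(x,y)$ to
$(g_Dx,y)$ for $y\in D$. These maps form a group of order $z(u)^{\ell(v)}$
which centralizes $u\times v$ and preserves second coordinates. By symmetry
there is a centralizing group of order $z(v)^{\ell(u)}$ which preserves first
coordinates. The two groups meet trivially.
\end{proof}

The next estimate is known \cite{BBW,FFGPP}. We include a short proof.

\begin{lemma}\label{square}
$\sum_{|\lambda|=N}z(\lambda)^{-2}=O(N^{-2})$.
\end{lemma}

\begin{proof}
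Deleting a largest part from $\lambda$ leaves a partition $\nu$ which
determines $\lambda$. The deleted part is at least
$N/(\ell(\nu)+1)\ge 2^{-\ell(\nu)}N$. So the sum is at most
\[
\frac1{N^2}\sum_\nu\frac{4^{\ell(\nu)}}{z(\nu)^2}
=\frac1{N^2}\prod_{k\ge1}\sum_{j\ge0}\frac{4^j}{k^{2j}j!^2}
\le\frac1{N^2}\prod_{k\ge1}e^{4/k^2}.\qedhere
\]
\end{proof}

Let $f_L(s)$ be the proportion of elements of $S_s$ with order dividing $L$,
and put $f_L(0)=1$. Conditioning on the cycle through a given point, and using
the cycle index, gives the standard identities (see \cite{NP} for much more on
$f_L$)
\begin{equation}\label{rec}
sf_L(s)=\sum_{j\mid L,\ j\le s}f_L(s-j),\qquad
\sum_{s\ge0}f_L(s)=\exp\Big(\sum_{j\mid L}\frac1j\Big).
\end{equation}

Say that $w$ is {\it split} if it has the cycle type of some $u\times v$, where
$u$ and $v$ each have at least two cycles and their degrees are powers of a
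common integer. Say that $w\in S_n$ is {\it negligible} if $\ell(w)\ge10\log n$,
or $w$ has order less than $n/4$, or $w$ is split.

\begin{prop}\label{rare}
The proportion of $w\in S_n$ with $\ell(w)\ge10\log n$ is $O(n^{-5})$. The
proportion which are negligible is $O(n^{-2}\log n)$.
\end{prop}

\begin{proof}
The mean of $2^{\ell(w)}$ is $n+1$, so the first assertion follows from
Markov's inequality.

Let $L<n/4$ have $\tau(L)$ divisors. The recursion in (\ref{rec}) can be
applied four times in succession with $s\ge n/4$, giving
$f_L(n)\le(4\tau(L)/n)^4$. Since $\tau(L)\le n^{o(1)}$, summing over $L$ shows
that the order is less than $n/4$ with probability at most $n^{-3+o(1)}$.

Finally write $n=m^e$ with $e$ maximal. For a split permutation, the degrees of
$u$ and $v$ are $m^i$ and $m^{e-i}$ for some $0<i<e\le\log_2n$. Lemma
\ref{cent} gives $z(u\times v)\ge z(u)^2z(v)^2$. By Lemma \ref{square}, each
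$i$ contributes weight $O(n^{-2})$.
\end{proof}

\section{$k$-Sets and product actions}\label{product}

Two of the arguments in this section show that a permutation has too many
cycles. This device comes from \cite[Section 7]{DFG}, where it is used for
$k=2$ and $t=2$.

\begin{prop}\label{ksets}
If $2\le k\le m/2$ and $n=\binom mk$, every element of $S_m$ is negligible in
its action on $k$-sets.
\end{prop}

\begin{proof}
By Landau's theorem, elements of $S_m$ have order
$\exp(O(\sqrt{m\log m}))$. This is less than $n/4$ if $m<(\log n)^{3/2}$. So
suppose that $m\ge(\log n)^{3/2}$. An element with cycle lengths
$a_1,\ldots,a_r$ has at least
\[
\sum_i\lfloor a_i/2\rfloor+\binom r2\ge\frac{m-r}2+\binom r2\ge\frac{m-1}2
>10\log n
\]
orbits on $2$-sets. By the Livingstone-Wagner theorem \cite{LW}, it has at
least as many orbits on $k$-sets.
\end{proof}

\begin{prop}\label{wreath}
Let $n=m^t$ with $m,t\ge2$. If $t\ge3$, every element of $S_m\wr S_t$ is
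negligible. If $t=2$, all types in list {\bf C} occur, and the other
non-negligible types which occur have weight $O(n^{-2}\log^2n)$.
\end{prop}

\begin{proof}
Let $w\in S_m\wr S_t$ be non-negligible, and let its image in $S_t$ have cycle
lengths $r_1\ge\cdots\ge r_k$. Then $w=u_1\times\cdots\times u_k$ with $u_i$ of
degree $m^{r_i}$. No two of these degrees are coprime, so any product of two or
more of the $u_i$ has at least two cycles. As $w$ is not split, $k\le3$. Thus
$r=r_1\ge t/3$.

Suppose that $r\ge2$. Then $u_1^r$ is conjugate to $y\times\cdots\times y$,
with $r$ factors, for some $y\in S_m$. If $y$ is an $m$-cycle, this has
$m^{r-1}$ cycles. Otherwise it has at least
$2^{r-2}\ell(y\times y)\ge2^{r-2}m$ cycles, since an $a$-cycle of $y$ paired
with itself gives $a$ cycles. In either case $\ell(w)\ge\ell(u_1)\ge2^{r-2}m/r$,
and so
\[
\frac{\ell(w)}{\log n}\ge\frac{2^{r-2}}{3r^2}\cdot\frac m{\log m}.
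\]
The right side tends to infinity with $n$, because $n\le m^{3r}$. This is a
contradiction.

Hence $t=k\le3$ and each $u_i$ lies in $S_m$. If all the $u_i$ are $m$-cycles
then $\ell(w)\ge m\ge n^{1/3}$, so we may assume that $\ell(u_1)\ge2$. Since $w$
is not split, $t=2$ and $u_2$ is an $m$-cycle.

Lemma \ref{cent} now gives $z(w)\ge m^{\ell(u_1)}z(u_1)$. So the types with
$\ell(u_1)\ge4$ have weight at most $m^{-4}$. The proportion of $S_m$ with three
cycles is at most $(3/m)(\sum_{i\le m}1/i)^2$, so the types with $\ell(u_1)=3$
have weight $O(m^{-4}\log^2m)$.

Finally let $u_1$ have type $(m-a,a)$ with $a\le m/2$, and put $g=\gcd(a,m)$.
Then $w$ has $g$ cycles of length $m(m-a)/g$ and $g$ of length $ma/g$. The case
$g=1$ is list {\bf C}. If $g=2$ then $z(w)\ge m^2(m^2/4)^2$, and if $g\ge3$ then
$z(w)\ge m^{2g}\ge m^6$. These last types have weight $O(m^{-5})$.
\end{proof}

\section{Affine groups}\label{affine}

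We first set up notation for this section and the next. Let $q$ be a power of
the prime $p$, and let $\pi(t)$ be the least power of $p$ which is at least
$t$. Then $\pi(1)=1$, and $\pi(t)\le p(t-1)$ for $t\ge2$. Suppose a linear map
over $\F_q$ is invertible with characteristic polynomial $f^t$, where $f$ is
irreducible of degree $r$. We say that it has {\it parameters} $(r,t)$. Its
semisimple part acts as a scalar in $\F_{q^r}^\times$, and its unipotent part
has order dividing $\pi(t)$.

\begin{lemma}\label{one}
Let $d,e,t$ be positive integers with $t\le d+1$, $e\ge d/2$ and
$q^e\le8\pi(t)$. If $q^d$ is sufficiently large, then $e=1$.
\end{lemma}

\begin{proof}
If $e\ge2$, then $q^{d/4}\le q^{e-1}\le8d\le8\log_2(q^d)$, which bounds $q^d$.
\end{proof}

\begin{prop}\label{aff}
All types in list {\bf A} occur in $AGL_d(p)$. The other non-negligible types
which occur have weight $O(n^{-2})$.
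\end{prop}

\begin{proof}
Let $w:x\mapsto gx+v$ be non-negligible. Write
$\F_p^d=V_0\oplus V_1\oplus\cdots\oplus V_s$, where $V_0$ is the generalized
$1$-eigenspace of $g$, of dimension $j\ge0$, and the other $V_i$ are the
remaining primary components. After conjugating by a translation we have
$v\in V_0$. Then $w=w_0\times g_1\times\cdots\times g_s$ with $g_i=g|V_i$. The
affine map $w_0$ is represented by a unipotent matrix of size $j+1$, so its
order divides $\pi(j+1)$.

If $s=0$, then $p^d\le4\pi(d+1)$. Lemma \ref{one} gives $d=1$, so $w$ is a
translation, of type $(n)$.

Let $s\ge1$. Each $g_i$ fixes $0$ and so has at least two cycles. As $w$ is not
split, $s=1$ and $w_0$ is a single cycle. Thus $p^j\le\pi(j+1)$, which means
that $j\le1$ or $p=j=2$. Conversely, in these cases such a cycle $w_0$ exists
(note that $AGL_2(2)=S_4$). Let $g_1$ have parameters $(r,t)$, so that
$d=j+rt$.

Suppose that $t=1$. Then $g_1$ is multiplication by an element of
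$\F_{p^r}^\times$, of order $(p^r-1)/i$ say. So $w$ has one cycle of length
$p^j$ and $i$ cycles of length $(n-p^j)/i$. Taking $i=1$ gives the types
$(n-1,1)$, $(n-p,p)$ and $(n-4,4)$ of list {\bf A}.

Suppose that $t\ge2$. The order of $w$ is at most
$(p^r-1)\max(p^j,\pi(t))\le2p^r\pi(t)$, so $p^{d-r}\le8\pi(t)$. Lemma \ref{one}
gives $d-r=1$, whence $j=0$, $r=1$ and $d=t=2$. A scalar has order less than
$n/4$. So $g=\alpha J$, with $J$ a unipotent Jordan block and
$\alpha\in\F_p^\times$ of order $(p-1)/i$ say. Then $w$ has one fixed point, $i$
cycles of length $(p-1)/i$ and $i$ cycles of length $p(p-1)/i$. Taking $i=1$
gives $(n-p,p-1,1)$.

In both cases $w$ has $i$ cycles whose length is the order of $w$, which is at
least $n/4$. So $i\le4$. The values $i\ge2$ give boundedly many types, each
with $z(w)\ge(n/4)^2$.
\end{proof}

\section{Projective groups}\label{proj}

Let $V=\F_q^d$ with $d\ge2$. For a subspace $U$, let $\PP(U)$ be its set of
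$1$-spaces. Then $n=|\PP(V)|$ satisfies $q^{d-1}<n<2q^{d-1}$.

\begin{lemma}\label{semi}
Elements of $P\Gamma L_d(q)$ outside $PGL_d(q)$ have order less than $n/4$.
\end{lemma}

\begin{proof}
Let $g$ be semilinear, with field automorphism $\sigma$ of order $k\ge2$, and
write $q=q_0^k$. The linear map $h=g^k$ commutes with $g$, so its minimal
polynomial is fixed by $\sigma$. Hence the algebra $\F_{q_0}[h]$ has at most
$q_0^d$ elements, and the order of $h$ modulo scalars is at most
$(q_0^d-1)/(q_0-1)<2n^{1/k}$. Since $k\le\log_2n$, the order of $g$ modulo
scalars is at most $2n^{1/2}\log_2n$.
\end{proof}

\begin{prop}\label{pgl}
All types in list {\bf B} for the pair $(q,d)$ occur in $P\Gamma L_d(q)$. The
other non-negligible types which occur have weight $O(dn^{-2})$.
\end{prop}

\begin{proof}
By Lemma \ref{semi}, a non-negligible $w$ is induced by some $g\in GL_d(q)$.
Let $V_1,\ldots,V_s$ be the primary components of $g$, with parameters
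$(r_i,t_i)$ and dimensions $d_i=r_it_i$. Put $t=\max t_i$ and
$\delta=d-\sum r_i$, so that $t-1\le\delta$.

{\it Case 1: $s=1$.} The order of $w$ is at most $\pi(t)(q^{r_1}-1)/(q-1)$,
while $n\ge q^\delta(q^{r_1}-1)/(q-1)$. Thus $q^\delta\le4\pi(t)$. If $t\ge2$
then $\delta\ge d/2$, and Lemma \ref{one} gives $\delta=1$ and $d=2$. Now
$q\le4p$, so $q=p$ as $n$ is large. Then $w$ is a nontrivial unipotent element,
of type $(n-1,1)$.

If $t=1$, then $w$ is a power of a Singer cycle and has $i\le4$ cycles of length
$n/i$. For $i=1$ this is the type $(n)$. The others have weight $O(n^{-2})$.

{\it Case 2: $s=2$ and $\delta=0$.} Take $j=d_1\le d/2$. Then $w$ lies in the
abelian group
\[
D=(\F_{q^j}^\times\times\F_{q^{d-j}}^\times)/\F_q^\times .
\]
This group is transitive on $\PP(V_1)$ and on $\PP(V_2)$, and regular on the
set $X$ of remaining points. The index $i$ of $\langle w\rangle$ in $D$ is at
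most $4$. On each of the three sets the cycles of $w$ have equal length, and
their number divides $i$. On $X$ there are exactly $i$, of length at least
$n/4$. So the values $i\ge2$ give weight $O(n^{-2})$ for each $j$, and
$O(dn^{-2})$ in all.

A generator of $D$ has type (\ref{triple}). Each of the two factors embeds in
$D$, so $D$ has exponent $\lcm(q^j-1,q^{d-j}-1)$. This equals $|D|$ exactly
when $\gcd(q^j-1,q^{d-j}-1)=q-1$. Thus a generator exists if and only if
$\gcd(j,d)=1$.

{\it Case 3: $s\ge3$, or $s=2$ and $\delta\ge1$.} Here $d\ge3$. We first show
that
\begin{equation}\label{three}
z(w)\gg q^{3d-5}.
\end{equation}
If $s\ge3$, write $V=W_1\oplus W_2\oplus W_3$ with each $W_i$ nonzero and
invariant. Sort the points by the set $I$ of indices at which they have a
nonzero component. This gives seven invariant sets, of sizes
$\gg q^{-1}\prod_{i\in I}|W_i|$. By (\ref{pieces}), $z(w)\gg q^{4d-7}$, which is
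enough.

If $s=2$ and, say, $t_1\ge2$, then $V_1$ has an invariant subspace $U$ of
dimension $u=d_1-r_1\ge d_1/2$. Consider the invariant sets $\PP(U)$,
$\PP(V_1)\setminus\PP(U)$, $\PP(V_2)$, and the two sets of points
$\langle x+y\rangle$ with $0\ne y\in V_2$ and with $x\in U\setminus\{0\}$ or
$x\in V_1\setminus U$ respectively. Up to constants, their sizes are
\[
q^{u-1},\quad q^{d_1-1},\quad q^{d_2-1},\quad q^{u+d_2-1},\quad q^{d-1}.
\]
The exponents add up to at least $3d-5$, so (\ref{pieces}) proves
(\ref{three}).

The group $GL_d(q)$ has at most $q^d$ conjugacy classes \cite[Section 3]{FG}.
So for $q\le9$, Case 3 has weight $O(q^{5-2d})=O(n^{-2})$.

Now let $q\ge11$. Each $q^{r_i}-1$ is a multiple of $q-1$, so the order of $w$
is at most
\[
\pi(t)\lcm(q^{r_1}-1,\ldots,q^{r_s}-1)\le\pi(t)q^{d-\delta}(q-1)^{1-s}.
\]
The order exceeds $q^{d-1}/4$, and so $q^{\delta-1}(q-1)^{s-1}<4\pi(t)$. If
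$\delta=0$, then $s\ge3$ and we get $(q-1)^2<4q$, which is false. If
$\delta\ge1$, then $\pi(t)\le q\delta$ and
$q^{\delta-2}(q-1)^{s-1}<4\delta$. As $q\ge11$, this forces $\delta=1$ and
$s=2$.

After relabelling and multiplying by a scalar, $g$ is therefore unipotent on
the plane $V_1$ and acts on $V_2$ as some $\beta\in\F_{q^{d-2}}^\times$. The
order of $\beta$ is at least $n/(4p)>q^{d-2}/4$, so $\langle\beta\rangle$ has
index less than $4$. The type of $w$ depends only on this index and on whether
$g|V_1$ is trivial. This gives boundedly many types. Each has
$z(w)\gg q^{3d-5}\ge q^{2d-2}\gg n^2$.
\end{proof}

\section{Primitive subgroups}\label{prim}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{exact}]
For large $n$ the groups $S_m\wr S_2$, $AGL_d(p)$ and $P\Gamma L_d(q)$ are
primitive and do not contain $A_n$. So every type in $\Lambda_n$ is counted by
$P(n)$.

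By Proposition \ref{rare}, negligible permutations contribute
$O(n^{-2}\log n)$. Any other permutation counted by $P(n)$ has order at least
$n/4$, and so is conjugate into a group in Theorem \ref{big}. For given $n$, a
pair $(q,d)$ with $n=(q^d-1)/(q-1)$ is determined by $d$, and
$d\le\log_2(n+1)$. By Propositions \ref{ksets}, \ref{wreath}, \ref{aff} and
\ref{pgl}, the types outside $\Lambda_n$ thus have weight
\[
O\Big(n^{-2}\log^2n+\sum_{d\le\log_2(n+1)}dn^{-2}\Big)=O(n^{-2}\log^2n).
\]

For the last assertion let $n=m^2$ with $m$ prime. If $u\in S_m$ has type
$(a,b,c)$ and $v$ is an $m$-cycle, then $u\times v$ has type $(ma,mb,mc)$ and
$z(u\times v)=m^3z(u)$. These types are not in $\Lambda_n$, since every
three-part member of $\Lambda_n$ has two coprime parts. The proportion of $S_m$
with three cycles is asymptotic to $(\log m)^2/(2m)$. So their weight is
$\gg n^{-2}\log^2n$.
\end{proof}

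\begin{proof}[Proof of Theorem \ref{main}]
For $d=2$, the type (\ref{triple}) is $(n-2,1,1)$. Those of the types $(n)$,
$(n-1,1)$, $(n-2,1,1)$, $(n-p,p)$, $(n-4,4)$ which are in lists {\bf A} and
{\bf B} have total weight $c(n)/n+O(n^{-2})$.

The type $(n-p,p-1,1)$ has weight $O(n^{-3/2})$. A type (\ref{triple}) has
weight $O(q/n^2)$, where $q<n^{1/(d-1)}$. At most one of these has $d=3$, and
$O(\log^2n)$ have $d\ge4$, so those with $d\ge3$ contribute $O(n^{-3/2})$. List
{\bf C} has weight
\begin{equation}\label{listC}
\sum_{\substack{a<m/2\\ \gcd(a,m)=1}}\frac1{m^2a(m-a)}
=\frac1{m^3}\sum_{\substack{a<m\\ \gcd(a,m)=1}}\frac1a=O(n^{-3/2}\log n).
\end{equation}
The asymptotic formula now follows from Theorem \ref{exact}.

If $n-1$ is a Mersenne prime, all five terms of $c(n)$ are present, and
$c(n)=13/4$. If $n$ is not a proper power of a prime, only the first three can
be present, and all three are when $n-1$ is prime.

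There remains $n=p^d>9$ with $d\ge2$ and $n-1$ not a Mersenne prime. Then $n-1$
is not prime. It is not a proper power either, as $8$ and $9$ are the only
consecutive proper powers \cite{Mi}. So $c(n)\le7/3$ for odd $p$. For $p=2$,
suppose that $n=(q^e-1)/(q-1)$, where necessarily $e\ge3$. Then $q$ is odd,
$e=2f$ is even, and both $(q^f-1)/(q-1)>1$ and $q^f+1$ are powers of $2$. The
first makes $f$ even, and then $q^f+1\equiv2\pmod4$, a contradiction. So $n$ is
not projective, and $c(n)=7/4$.
\end{proof}

{\it Examples.}
\begin{enumerate}
\item If $n$ is prime, but not a Fermat prime, then $P(n)\sim2/n$.
\item If $n$ is a prime power or projective then $c(n)\ge1$, and
$P(n)\sim c(n)/n$. For all other $n$ we have $c(n)=0$.
\item If $n=m^2$ and $c(n)=0$, then $P(n)$ is asymptotic to the sum
(\ref{listC}).
\item If $c(n)=0$ and $n$ is not a square, Theorem \ref{exact} gives only the
upper bound $O(n^{-2}\log^2n)$. By Cameron, Neumann and Teague \cite{CNT},
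$P(n)=0$ for almost all $n$.
\end{enumerate}

\section{A bound without the classification}\label{free}

Let $\mu(G)$ be the least number of points moved by a nontrivial element of
$G$. Two classical facts are needed. The first is Bochert's theorem: a doubly
transitive group of large degree $n$ which does not contain $A_n$ has
$\mu(G)\ge n/8$ \cite[Section 5.4]{DM}. The second is that every nondiagonal
orbital digraph of a finite primitive group is strongly connected
\cite[Section 3.2]{DM}. The next lemma is in the spirit of Babai's work on
distinguishing sets \cite{Ba}.

\begin{lemma}\label{sub}
Let $G$ be primitive but not doubly transitive. Let $e$ be the least size of an
orbit of $G_x$ on the points other than $x$. Then $\mu(G)\ge e/3$.
\end{lemma}

\begin{proof}
Suppose that $g\in G$ moves $s<e/3$ points and that $gx=y\ne x$. The images of
$\{x,y\}$ under $G$ form a connected graph, of valency $k\ge e$. Write $N(u)$
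for the set of neighbors of $u$. Every point of $N(x)\setminus N(y)$ is moved by
$g$. Hence $|N(u)\setminus N(v)|\le s$ for all adjacent $u,v$, and
$|N(u)\setminus N(v)|\le is$ for $u,v$ at distance $i$. Since $3s<k$, two points
at distance $3$ would have a common neighbor. So the diameter is at most $2$.

Let $R$ be the set of points at distance $2$ from $x$. Each has at least
$k-2s>k/3$ neighbors in $N(x)$, and each point of $N(x)$ has at most $s$
neighbors in $R$. Thus $|R|\le3s<e$. As $R$ is $G_x$-invariant, it is empty.

So $G$ is transitive on $2$-sets, and the orbit of $(x,y)$ is a tournament of
out-valency $e$. As before, the out-neighborhoods satisfy
$|N^+(u)\setminus N^+(v)|\le s$ for every arc $(u,v)$. Some $v\in N^+(x)$ has
at most $(e-1)/2$ out-neighbors in $N^+(x)$. Hence $s\ge(e+1)/2$, a
contradiction.
\end{proof}

\begin{lemma}\label{gcd}
Let $G$ be primitive of large degree $n$, not containing $A_n$. If $w\in G$ has
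a cycle of length $a<n$, then it has another cycle, of length $b$ say, with
\[
\mu(G)\ge\frac a{8\gcd(a,b)}.
\]
\end{lemma}

\begin{proof}
By Bochert's theorem we may assume that $G$ is not doubly transitive. Take an
orbital digraph of out-valency $e$, with $e$ as in Lemma \ref{sub}. It has an
arc $(y,x)$ with $x$ in the given cycle and $y$ outside it. Let $b$ be the
length of the cycle through $y$. Then $w^b$ fixes $y$, and the orbit of $x$
under $w^b$ consists of $a/\gcd(a,b)$ out-neighbors of $y$. So
$e\ge a/\gcd(a,b)$, and Lemma \ref{sub} applies.
\end{proof}

Following Bovey \cite{Bo}, we now pass to a power of $w$ which kills the long
cycles.

\begin{proof}[Proof of Theorem \ref{elem}]
Put $K=10\log n$. The $n$-cycles and the permutations with at least $K$ cycles
contribute $O(1/n)$, by Proposition \ref{rare}. Let $w$ be any other element of
a primitive group $G$ not containing $A_n$. Take a longest cycle, of length
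$a\ge n/K$, and a second cycle of length $b$ as in Lemma \ref{gcd}. Set
\[
h=\frac a{8K\gcd(a,b)}.
\]
Call each remaining cycle short if its length is less than $h$, and long
otherwise. Let $L\le n^K$ be the least common multiple of $a$, $b$ and the long
lengths. Then $w^L$ moves fewer than $Kh\le\mu(G)$ points, so $w^L=1$. Thus
every short length divides $L$.

By (\ref{pieces}), $z(w)$ is at least $ab$ times the values of $z$ on the long
part and on the short part. We bound the weights of these two parts separately.

Gronwall's theorem \cite[Theorem 323]{HW} says that
$\sum_{j\mid L}1/j\le(e^\gamma+o(1))\log\log L$, where $e^\gamma<2$. So this sum
is at most $4\log\log n$ for all $L\le n^K$. By (\ref{rec}), once $a$, $b$ and
the long part are given, the possible short parts of total size $s$ have weight
at most
\[
f_L(s)\le\frac B{s+1},\qquad B=2\log^4n .
\]

Let $g(u)$ be the weight of the partitions of $u$ with all parts at least $h$.
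Then $g(0)=1$, and $g(u)\le1/h$ for $u\ge1$. Indeed $g(u)=0$ for $1\le u<h$,
while for $u\ge h$ induction gives
\[
ug(u)=\sum_{h\le j\le u}g(u-j)\le1+(u-h)/h=u/h .
\]

Put $H=\sum_{i\le n}1/i$. Separating the case in which there are no long
cycles, the total weight is at most
\[
\sum_{\substack{a\ge n/K,\ b\ge1\\ a+b\le n}}\frac1{ab}
\left(\frac B{n-a-b+1}+\frac{BH}h\right)
\le\frac{KBH^2}n+\frac{8K^2BH}n\sum_{a,b\le n}\frac{\gcd(a,b)}{ab}.
\]
The last sum is at most $\sum_{j\le n}j(H/j)^2=H^3$. So the total is
$O(K^2BH^4/n)=O(n^{-1}\log^{10}n)$.
\end{proof}

We do not know how to prove (\ref{conj}) itself without the classification.

\section{Related results and applications}\label{related}

(1) {\it Derangements.} Let $G$ be primitive and not contain $A_n$, and let
$S_n$ act on the cosets of $G$. This includes the primitive case of the
classification of limit laws in \cite{DFG}. A permutation has a fixed point
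exactly when it is conjugate into $G$. For a single group $G$, only one of the
lists {\bf A}, {\bf B}, {\bf C} enters the proof of Theorem \ref{exact}. Their
contributions to the coefficient of $1/n$ are at most $2$, $5/2$ and $0$. So the
proportion of derangements is at least
\[
1-\frac5{2n}-O\left(\frac{\log n}{n^{3/2}}\right),
\]
uniformly in $G$. The constant $5/2$ is attained by $PGL_2(p)$ with $p=n-1$
prime. For the very different behavior of the action on $k$-sets, see
\cite{EFG} and the recent asymptotic formula of Green and Sawhney \cite{GS}.

(2) {\it Transitive subgroups.} Let $T(n)$ be the proportion of $S_n$ covered by
transitive subgroups other than $A_n$ and $S_n$. It is estimated in
\cite{LP,EFK}. For prime $n$ we have $T(n)=P(n)$, so Theorem \ref{main} gives
its asymptotics. If $n>4$ is composite with least prime factor $p$, the
conjugates of $S_p\wr S_{n/p}$ contain every permutation with a cycle of length
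$n$ or $n-p$. Then $T(n)>2/n$. Together with Example (1) of Section \ref{prim},
this shows that $\liminf nT(n)=2$.

(3) {\it Elements with few cycles.} The cycle types in $\Lambda_n$ are not new.
Primitive groups containing a cycle are classified by Jones \cite{Jo}, those
with an element having two cycles by M\"uller \cite{Mu}, and those with an
element having at most four cycles in \cite{GMPS2,GMPS3}. The linear algebra in
Sections \ref{affine} and \ref{proj} is of the kind used in
\cite{GMPS1,GMPS2,GMPS3}. What Theorem \ref{exact} adds is a sharp bound for the
total weight of all other types, however many cycles they have. The arXiv
version of \cite[Table 2]{GMPS3} lists (\ref{triple}) only for $qj(d-j)$ even.
Case 2 of Proposition \ref{pgl} shows that no parity condition is needed. For
instance, $x\mapsto\alpha x$ has type $(q-1,1,1)$ on the projective line whenever
$\alpha$ generates $\F_q^\times$.

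\end{document}
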